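# A short proof of the BCFW triangulation of the amplituhedron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Even-Zohar, Lakrec and Tessler proved that the BCFW cells triangulate the $m=4$ amplituhedron. We give a short elementary proof. A point of the amplituhedron determines a polygon in $\mathbb R^4$, and we slide its last vertex towards the previous one. Either the vertex disappears, or two edges meet and the polygon splits in two. Adding plane angles shows that the pieces are polygons of the same kind. One induction then gives both the covering and the disjointness.

## 1. Introduction

### The theorem

Index the coordinates of $\mathbb R^n$ by $0,\dots,n-1$, and identify a subspace with a matrix whose rows span it. Let $\mathrm{Gr}^{\ge}_{k,n}$ and $\mathrm{Gr}^{>}_{k,n}$ be the sets of $k$-planes whose maximal minors $\Delta_J$ are all nonnegative, respectively all positive. An $n\times(k+4)$ matrix $Z$ with positive maximal minors defines a map
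$$\tilde Z:\mathrm{Gr}^{\ge}_{k,n}\to \mathrm{Gr}_{k,k+4},\qquad C\mapsto CZ .$$
Its image is the *amplituhedron* $\mathcal A=\mathcal A_{n,k,4}(Z)$.

A *positroid cell* consists of the points of $\mathrm{Gr}^{\ge}_{k,n}$ with a given set of nonzero minors. It is determined by its decorated permutation $\pi$. Here $\pi(i)$ is the first $j$ cyclically after $i$ such that column $i$ lies in the span of columns $i+1,\dots,j$. A zero column is a black fixed point, and a column outside the span of the others is a white fixed point.

A *chord diagram* on $n$ markers is a set $D$ of integer pairs $(i,j)$, called chords, with $1\le i$ and $i+2\le j\le n-2$. The *starts* $i$ must be distinct, and no two chords may satisfy $i<i'<j<j'$. Let $\mathcal{CD}_{n,k}$ be the set of diagrams with $k$ chords.

Let $\nu(l)$ be the least integer $\ge l$ that is not a start. Put $l^+=j$ if $(l,j)\in D$, and $l^+=l+1$ if $l$ is not a start. The *BCFW cell* $\Pi_D$ is the positroid cell with permutation
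$$\pi_D=\prod_{(i,j)\in D}\big(i\ \ \nu(i)\ \ \nu(j)\ \ \nu(j^+)\ \ 0\big)\tag{1}$$
and black fixed points. The 5-cycles are written in order of increasing $i$, and the rightmost acts first.

This is the definition in [ELT, §2.4], with their marker $n$ renamed $0$. To translate, move the last column of $C$ and the last row of $Z$ to the front, and multiply both by $(-1)^{k-1}$. This preserves $CZ$ and the signs of all maximal minors.

**Theorem 1** ([ELT, Theorems 1.3–1.5]). *Let $k\ge1$ and $n\ge k+4$, and let $Z$ be any $n\times(k+4)$ matrix with positive maximal minors. Then $\tilde Z$ is injective on $\Pi_D$ for each $D\in\mathcal{CD}_{n,k}$. The images $\tilde Z(\Pi_D)$ are pairwise disjoint, and their union is open and dense in $\mathcal A$.*

### Previous proofs

The theorem was conjectured by Arkani-Hamed and Trnka [AT]. Karp, Williams and Zhang [KWZ] described the cells explicitly and proved disjointness for $k=2$. I know of three treatments of the general case.

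* Even-Zohar, Lakrec and Tessler [ELT] gave the first proof, in a paper of 130 pages. They separate each pair of cells by a recursively constructed polynomial. They then classify and match the codimension-one boundaries of the cells, and finish with a transversality argument.
* Even-Zohar, Lakrec, Parisi, Sherman-Bennett, Tessler and Williams [ELP+] extended the theorem to every way of running the BCFW recursion. They use cluster algebras and an analysis of cell boundaries.
* Galashin [G1] proved a tiling theorem in momentum space, through a correspondence with origami crease patterns and the dimer model, and transferred it to $\mathcal A$ by T-duality. He extended this to all loop orders in [G2].

### What is new

The contribution of this paper is the proof. Its main step, Lemma 8, cuts a polygon directly in $\mathbb R^4$ and determines every sign from two angle sums and a parity. The proof needs no separating polynomials, boundary matching, cluster algebras, dimers or T-duality. It includes the identification of the cells with definition (1), and it uses no result of the four papers just mentioned. I do not reprove their further results.

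Several ideas are borrowed.

* Sliding a vertex is the BCFW shift [BCFW] in momentum-twistor form; see [BH].
* Positive polygons and their sign-flip number come from Arkani-Hamed, Thomas and Trnka [ATT], who also discuss their factorization on a boundary.
* Working with all sign-flip configurations, and running the shift until it first meets a boundary, is Galashin's strategy in momentum space [G1].
* Domino matrices come from [KWZ, Appendix A]. Building them by bridges and inverting them row by row follows [ELT]. Our order of bridges avoids the case distinctions made there.

### Standard facts

Besides linear algebra, we use the following three facts.

**(F1)** The map $\tilde Z$ is well defined, that is, $CZ$ has rank $k$. The set $\mathrm{Gr}^{>}_{k,n}$ is dense in the compact set $\mathrm{Gr}^{\ge}_{k,n}$. See [Pos, Lam].

**(F2)** (Gantmacher–Krein [GK]; see [KW, §3].) For $0\neq u\in\mathbb R^n$, let $\operatorname{var}(u)$ be the number of sign changes of $u$, ignoring zeros. Let $\overline{\operatorname{var}}(u)$ be the largest number obtainable by giving signs to the zeros.

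* If $V\in\mathrm{Gr}^{\ge}_{m,n}$ and $u\perp V$, then $\overline{\operatorname{var}}(u)\ge m$.
* If $V\in\mathrm{Gr}^{>}_{m,n}$, then $\operatorname{var}(u)\ge m$ for $u\perp V$, and $\overline{\operatorname{var}}(u)\le m-1$ for $u\in V$.

**(F3)** (Lollipops and bridges; see [Pos], [Lam, §7], [Kar, §2], [MS].) Let $\Pi$ be a positroid cell with permutation $\pi$.

* Suppose column $i$ vanishes on $\Pi$. To *insert a row at $i$* is to negate the columns to the right of $i$ and adjoin the row $e_i$. This maps $\Pi$ onto a cell with the same dimension and permutation, in which the fixed point $i$ is white.
* Suppose the columns strictly between $p$ and $q$ vanish on $\Pi$. The *bridge* $p\to q$ adds $t>0$ times column $p$ to column $q$. As $t$ and the point of $\Pi$ vary, the results either all lie in $\Pi$, or form a whole cell of dimension $\dim\Pi+1$. In the second case the new permutation is $\pi\cdot(p\ q)$ if $p<q$, and $(p\ q)\cdot\pi$ if $p>q$.

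## 2. Domino matrices

Whenever $Z$ is not involved, we allow all $n\ge3$ and $k\ge0$.

Call the open interval from $l$ to $l+1$ *segment $l$*. We extend every sequence $u_0,u_1,\dots$ of numbers or vectors to real indices by
$$u_{l+\tau}=(1-\tau)u_l+\tau u_{l+1}\qquad(0\le\tau\le1).$$
In particular, this defines $e_x\in\mathbb R^n$ for real $x\in[0,n-1]$.

A *drawing* of $D$ assigns to each chord $c=(i,j)$ a point $x_c$ in segment $i$ and a point $y_c$ in segment $j$. These endpoints must be distinct, and the intervals $[x_c,y_c]$ must be pairwise nested or disjoint. Equivalently, on each segment the points $y_c$ come first, in decreasing order of their starts, and a point $x_c$, if there is one, comes last.

The *parent* of $c$ is the smallest other chord containing it. Let $o_c$ be the left endpoint of the parent, or $0$ if $c$ has no parent. Write $\#(s,t)$ for the number of chords lying strictly between $s$ and $t$.

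Define $S_D$ to be the set of subspaces spanned by vectors
$$r_c=(-1)^{\#(o_c,x_c)}a_c\,e_{o_c}+e_{x_c}+(-1)^{\#(x_c,y_c)}b_c\,e_{y_c}\qquad(c\in D),\tag{2}$$
for some drawing and some $a_c,b_c>0$. Proposition 6 will show that $S_D=\Pi_D$.

### The recursion

For $n\ge4$ there are two kinds of diagram.

**(R1)** No chord ends on segment $n-2$. Then $D$ is also a diagram on $n-1$ markers, and $S_D$ is obtained from the smaller set by appending a zero column.

**(R2)** There is an outermost chord of the form $(j,n-2)$, with $1\le j\le n-4$. The chords to its left form a diagram $D_L$ on the markers $0,\dots,j+1$. The chords inside it form a diagram $D_R$ on the markers $j,\dots,n-1$. Every triple $(j,D_L,D_R)$ arises from exactly one $D$. The set $S_D$ consists of the subspaces
$$C=\phi_L(C_L)+\mathbb R r+\phi_R(C_R),\qquad r=(-1)^{|D_L|}a\,e_0+e_x+(-1)^{|D_R|}b\,e_y.\tag{3}$$
Here $C_L\in S_{D_L}$, $C_R\in S_{D_R}$ and $a,b>0$, while $x$ lies in segment $j$ and $y$ in segment $n-2$. The linear maps $\phi_L$ and $\phi_R$ send the standard bases to
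$$(e_0,\dots,e_j,e_x)\qquad\text{and}\qquad(e_x,e_{j+1},\dots,e_{n-2},e_y).$$
Formula (3) restates (2), because these maps just shrink drawings of $D_L$ and $D_R$ into $[0,x]$ and $[x,y]$.

### Construction by bridges

Start from the zero subspace and scan the endpoints of $D$ from right to left. For $c=(i,j)$, put $h=\lfloor o_c\rfloor$.

* At $y_c$, insert a row at $i$. Then apply the bridges $i\to h$, $\ i\to j$ and $j\to j+1$.
* At $x_c$, apply the bridge $i\to i+1$.

**Lemma 2.** *These steps satisfy the hypotheses of (F3). As the $4k$ bridge parameters vary, the output ranges exactly over $S_D$. In particular, $S_D$ lies in a single positroid cell of $\mathrm{Gr}^{\ge}_{k,n}$.*

*Proof.* The bridge $p\to q$ replaces $e_p$ by $e_p+te_q$ in every row. We check that the row of $c$, once created, keeps the form
$$\pm a\,v(o_c)\pm v(x_c)\pm b\,v(y_c).$$
Here $a,b$ are the parameters of its first two bridges, and $v(0)=e_0$. For an endpoint $\xi$ in segment $l$ we have $v(\xi)=e_l+\tau_\xi e_{l+1}$, where $\tau_\xi=0$ until $\xi$ is scanned.

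When the scan reaches $y_c$, each point occurring in an existing row lies to the right of $y_c$, or is $0$, or is the unscanned left endpoint of a chord containing $c$. So the columns strictly between $h$ and $j$ vanish, as (F3) requires. The insertion and the first two bridges create the row $ae_h+e_i+be_j$. In an older row they only change signs: the relative sign of two consecutive terms flips exactly when $c$ lies between the two points. Every chord lying between two points of a row is created after that row. Hence the final relative signs are those in (2).

The bridge $l\to l+1$ applied at $\xi$ adds its parameter to $\tau_{\xi'}$ for every endpoint $\xi'\ge\xi$ of segment $l$. It changes nothing else, since the endpoints of that segment to the left of $\xi$ are right endpoints and do not yet occur in any row. So at the end, the $\tau_\xi$ form an arbitrary increasing sequence of positive numbers along each segment. Since $e_l+\tau e_{l+1}$ is a positive multiple of $e_{l+\tau/(1+\tau)}$, we obtain exactly the rows (2), up to scale. ∎

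## 3. Injectivity and identification of the cells

**Lemma 3.** *Let $C\in S_D$. The entries of a vector $u\in C^\perp$ can be prescribed arbitrarily*

1. *on the set $\{0,1,n-2,n-1\}$;*
2. *on the set $\{i,i+1,j,j+1\}$, for any one chord $(i,j)\in D$.*

*Proof.* We use induction on $n$. The empty diagram is trivial. In case (R1) the entry $u_{n-1}$ is unconstrained, and both claims follow from those for $n-1$.

In case (R2), $u\in C^\perp$ means that $r\cdot u=0$ and
$$u_L=(u_0,\dots,u_j,u_x)\in C_L^\perp,\qquad u_R=(u_x,u_{j+1},\dots,u_{n-2},u_y)\in C_R^\perp .$$
Thus $u_L$ and $u_R$ are linked only by their common entry $u_x$ and by two linear relations with nonzero coefficients. One relation involves $u_0,u_x,u_y$, and the other involves $u_j,u_x,u_{j+1}$.

For claim 1, the prescribed entries determine $u_y$, and hence $u_x$. If $j>1$, choose $u_j$ arbitrarily. Then $u_{j+1}$ is determined. Complete $u_L$ and $u_R$ using claim 1 for $C_L$ and $C_R$.

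For claim 2, observe that every $u_L\in C_L^\perp$ extends to some $u\in C^\perp$. Indeed, it determines only the entries $u_x,u_{j+1},u_y$ of $u_R$, and claim 1 applies. Likewise every $u_R\in C_R^\perp$ extends, since it determines only the entries $u_0,u_j,u_x$ of $u_L$. Prescribing $u$ at two distinct points of a closed segment is the same as prescribing it at both ends. So claim 2 follows by induction for the chords of $D_L$ and $D_R$. For the chord $(j,n-2)$, it follows from claim 1 for $C_R$. ∎

Write $\langle\cdots\rangle$ for the determinant of four vectors in $\mathbb R^4$. A subspace $C\subseteq\mathbb R^n$ *annihilates* $z=(z_0,\dots,z_{n-1})\in(\mathbb R^4)^n$ if $\sum_l u_lz_l=0$ for all $u\in C$. In that case $(f(z_0),\dots,f(z_{n-1}))\perp C$ for every linear functional $f$.

**Lemma 4.** *Suppose $\langle z_i\,z_{i+1}\,z_j\,z_{j+1}\rangle\ne0$ for every chord $(i,j)\in D$. Then at most one point of $S_D$ annihilates $z$. If one does, then every $z'$ near $z$ is also annihilated by a point of $S_D$.*

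*Proof.* The row of $c=(i,j)$ imposes the equation $\pm a_cz_{o_c}+z_{x_c}\pm b_cz_{y_c}=0$. Given $o_c$, expand $z_{o_c}$ in the basis $z_i,z_{i+1},z_j,z_{j+1}$. The four coefficients determine $a_c,b_c,x_c,y_c$ uniquely and continuously. Treating parents before children determines all the parameters. The conditions on the parameters are strict inequalities, so they persist near $z$. ∎

Given $Y\in\mathrm{Gr}_{k,k+4}$, choose a linear surjection $\psi:\mathbb R^{k+4}\to\mathbb R^4$ with kernel $Y$, and put $z_l=\psi(Z_l)$. Locally, $\psi$ can be chosen to depend continuously on $Y$. By (F1), for $C\in\mathrm{Gr}^{\ge}_{k,n}$,
$$CZ=Y\iff C\text{ annihilates }z.\tag{4}$$

Suppose $Y=CZ$, and put $Z_n=(-1)^{k+1}Z_0$. Normalize $\psi$ so that $\langle\psi v_1\cdots\psi v_4\rangle=\det(CZ;v_1;\dots;v_4)$. The Cauchy–Binet formula gives
$$\langle z_i\,z_{i+1}\,z_j\,z_{j+1}\rangle=\sum_{|J|=k}\Delta_J(C)\,\det(Z_J;Z_i;Z_{i+1};Z_j;Z_{j+1}).\tag{5}$$
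Let $i,i+1,j,j+1$ be distinct modulo $n$. Sorting the rows shows that the determinant on the right is positive when $J$ avoids these four indices. Otherwise it is zero.

**Proposition 5.** *The map $\tilde Z$ is injective on $S_D$, and $\tilde Z(S_D)$ is open in $\mathrm{Gr}_{k,k+4}$.*

*Proof.* Let $C\in S_D$ and $(i,j)\in D$. By Lemma 3, no nonzero vector of $C$ is supported on $\{i,i+1,j,j+1\}$. So the remaining columns of $C$ have rank $k$, and (5) is positive. Now apply Lemma 4 and (4). ∎

**Proposition 6.** $S_D=\Pi_D$.

*Proof.* The smooth map $\tilde Z$ sends $S_D$ onto an open subset of a manifold of dimension $4k$. So the cell containing $S_D$ has dimension at least $4k$, and each of the $4k$ bridges in Lemma 2 must raise the dimension. By (F3), $S_D$ is a whole cell. It has no white fixed point $l$, since otherwise every $Y$ in that open set would contain $Z_l$.

By (F3) again, its permutation is $\sigma_D=\Lambda_DM_D$, with the following factors.

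* $\Lambda_D$ has a factor $(h\ i)$ for each $y_c$, taken from left to right in the drawing.
* $M_D$ has a factor $(i\ j)(j\ \,j{+}1)=(i\ \,j\ \,j{+}1)$ for each $y_c$ and a factor $(i\ \,i{+}1)$ for each $x_c$, taken from right to left in the drawing.

It remains to show that $\sigma_D=\pi_D$. Let $\pi_l$ be the part of the product (1) coming from the chords with start $\ge l$. For $l\ge1$ we have
$$\pi_l(l)=\nu(l),\qquad \pi_l(l+1)=\nu(l^+).\tag{6}$$
The first identity holds because $\pi_{l+1}$ fixes $l$. It gives $\pi_{l+1}(l+1)=\nu(l+1)$, which is the second identity when $l$ is not a start. When $l$ is a start, $\nu(l+1)=\nu(l)$, and the cycle of the chord $(l,l^+)$ sends this to $\nu(l^+)$.

We now use induction on the number of chords, starting from the empty diagram. Let $(i,j)$ be the chord with the least start. Let $F$ be the diagram of chords inside it, and $E$ the diagram of chords to its right. The chords with no parent in $F$ have $h=i$ in $D$. Therefore
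$$\Lambda_D=\big[(0\ i)\Lambda_F(0\ i)\big]\,(0\ i)\,\Lambda_E=(0\ i)\Lambda_F\Lambda_E,\qquad M_D=M_E\,(i\ \,j\ \,j{+}1)\,M_F\,(i\ \,i{+}1).$$

Put $\rho=\Lambda_F\Lambda_EM_E$. By induction, $\rho=\Lambda_F\pi_j$ and $\rho M_F=\sigma_{F\cup E}=\pi_{i+1}$. Both of these fix $i$. Since $\Lambda_F$ fixes every index $\ge j$, (6) gives $\rho(j)=\nu(j)$ and $\rho(j+1)=\nu(j^+)$. It also gives $\pi_{i+1}(i+1)=\nu(i)$. Hence
$$\begin{aligned}
\sigma_D&=(0\ i)\,\rho\,(i\ \,j\ \,j{+}1)\,M_F\,(i\ \,i{+}1)\\
&=(0\ i)\,\big(i\ \ \nu(j)\ \ \nu(j^+)\big)\,\big(i\ \ \nu(i)\big)\,\pi_{i+1}\\
&=\big(i\ \ \nu(i)\ \ \nu(j)\ \ \nu(j^+)\ \ 0\big)\,\pi_{i+1}=\pi_D.\qquad∎
\end{aligned}$$

## 4. Positive polygons

A *polygon* $P$ is a sequence $(z_0,\dots,z_{n-1})$ in $\mathbb R^4$ together with a *twist* $\epsilon=\pm1$. We extend the sequence by $z_{l+n}=\epsilon z_l$. Its *edges* $X_i=z_i\wedge z_{i+1}$ are indexed modulo $n$. Write
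$$\langle X_i,X_j\rangle=\langle z_i\,z_{i+1}\,z_j\,z_{j+1}\rangle .$$

For $n\ge4$, call $P$ *positive* if $\langle X_i,X_j\rangle>0$ whenever $j\not\equiv i-1,i,i+1$. For $n=3$, call $P$ positive if its vertices are independent and $\epsilon=-1$. In both cases any three consecutive vertices are independent.

To look *along* the edge $X_i$ of a positive polygon, project orthogonally to the plane $\{z_i,z_{i+1}\}^\perp$, oriented by the form $\langle z_i\,z_{i+1}\,\cdot\,\cdot\rangle$. The remaining vertices $z_{i+2},\dots,z_{i+n-1}$ then turn counterclockwise, by an angle in $(0,\pi)$ at each step. Let $\theta_i$ be the sum of these angles.

**Lemma 7.** *For each positive polygon there is an integer $k\ge0$, its* winding number, *with the following properties.*

1. *We have $\lfloor\theta_i/\pi\rfloor=k$ for all $i$, and $\epsilon=(-1)^{k+1}$. If $n\ge4$, then $\theta_i\ne k\pi$.*
2. *Let $f\ne0$ be a linear functional vanishing on $z_i,z_{i+1},z_{i+2}$. The sequence $f(z_{i+3}),\dots,f(z_{i+n-1})$ has exactly $k$ sign changes, and so does every sufficiently close sequence. If $n\ge4$, its first and last terms are nonzero.*
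3. *If $C\in\mathrm{Gr}^{\ge}_{m,n}$ annihilates the polygon, then $m\le k$.*

*Proof.* For $n=3$, everything holds with $k=0$. Let $n\ge4$. The sign of $\sin\theta_i$ is that of
$$\langle z_i\,z_{i+1}\,z_{i+2}\,z_{i+n-1}\rangle=-\epsilon\,\langle X_{i-1},X_{i+1}\rangle .$$
So $\theta_i\notin\pi\mathbb Z$, and $(-1)^{\lfloor\theta_i/\pi\rfloor}=-\epsilon$.

Up to scale, $f=\langle z_i\,z_{i+1}\,z_{i+2}\,\cdot\,\rangle$. Then $f(z_l)$ has the sign of the sine of the angle accumulated from $z_{i+2}$ to $z_l$, looking along $X_i$. So the sequence in part 2 has $\lfloor\theta_i/\pi\rfloor$ sign changes. Its end terms are nonzero and each zero lies between terms of opposite signs, so the count is stable under perturbation.

Up to one overall sign, the same sequence equals $\langle z_{i+1}\,z_{i+2}\,z_l\,z_{i+n}\rangle$. This has the sign of the sine of the angle accumulated from $z_l$ to $z_{i+n}$, looking along $X_{i+1}$. So the sequence also has $\lfloor\theta_{i+1}/\pi\rfloor$ sign changes. This proves parts 1 and 2.

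For part 3, take $i=0$. Perturb $f$ so that it vanishes at no vertex and has the sign of $f(z_3)$ on the independent vectors $z_0,z_1,z_2$. Then $(f(z_0),\dots,f(z_{n-1}))$ is orthogonal to $C$ and has $\overline{\operatorname{var}}=k$. Apply (F2). ∎

Let $\mathcal P_{n,k}$ be the set of positive $n$-gons with winding number $k$. It is open in $(\mathbb R^4)^n$, by part 2. Multiplying a vertex by a positive number preserves it. For $n\le4$, only $k=0$ occurs.

## 5. Cutting a polygon

Let $P\in\mathcal P_{n,k}$ with $n\ge5$. For $s\in[n-2,n-1]$, put
$$P_s=(z_0,\dots,z_{n-2},z_s),\qquad g_j(s)=\langle z_j\,z_{j+1}\,z_s\,z_n\rangle\quad(1\le j\le n-4).$$
We give $P_s$ the twist $\epsilon$ of $P$. Each $g_j$ is affine in $s$ and positive at $s=n-1$.

Call $P$ *generic* if any four of $z_0,\dots,z_{n-1}$ are independent and no two of the $g_j$ are proportional. These conditions exclude only the zeros of finitely many nonzero polynomials. Indeed, for $j<j'$, moving $z_j$ changes the ratio $g_j(n-2):g_j(n-1)$ and leaves $g_{j'}$ fixed. So generic polygons are dense in $\mathcal P_{n,k}$.

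**Lemma 8.** *Let $P\in\mathcal P_{n,k}$ be generic, with $n\ge5$.*

**(A)** *If no $g_j$ vanishes on $[n-2,n-1]$, then $P'=(z_0,\dots,z_{n-2})\in\mathcal P_{n-1,k}$.*

**(B)** *Otherwise, let $y$ be the largest point of this interval at which some $g_j$ vanishes. Then $j$ is unique and $y$ lies in segment $n-2$. There are a point $x$ in segment $j$, numbers $a,b>0$, and integers $k_L,k_R\ge0$ with $k_L+k_R=k-1$, such that*
$$L=(z_0,\dots,z_j,z_x)\in\mathcal P_{j+2,k_L},\qquad R=(z_x,z_{j+1},\dots,z_{n-2},z_y)\in\mathcal P_{n-j,k_R},$$
$$(-1)^{k_L}a\,z_0+z_x+(-1)^{k_R}b\,z_y=0.\tag{7}$$
*Moreover, for $n-2\le s<y$, no point of $\mathrm{Gr}^{\ge}_{k,n}$ annihilates $P_s$.*

*Proof.* (A) The only new edge of $P'$ is $z_{n-2}\wedge z_n$. Its pairings with the nonadjacent edges are $g_j(n-2)>0$, so $P'$ is positive. Look along $X_1$. Since $g_1(n-2)>0$, the angles from $z_{n-2}$ to $z_{n-1}$ and from $z_{n-1}$ to $z_n$ add up to less than $\pi$. So deleting $z_{n-1}$ does not change $\theta_1$.

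(B) Genericity shows that $j$ is unique and $y>n-2$.

For $s>n-2$, the edge $z_{n-2}\wedge z_s$ is a positive multiple of $X_{n-2}$. Also $\langle X_{n-3},z_s\wedge z_n\rangle$ is a positive multiple of $\langle X_{n-3},X_{n-1}\rangle$. Hence $P_s$ is positive for $s>y$. Its winding number is locally constant in $s$, so it equals $k$. Put $X=z_y\wedge z_n$. In $P_y$, all pairings of nonadjacent edges are positive, except that $\langle X_j,X\rangle=0$.

*Step 1: the two pieces.* Looking along $X_j$, the vectors $z_y$ and $z_n$ are parallel. They point in opposite directions, because
$$\langle z_j\,z_{j+1}\,z_{n-2}\,z_y\rangle>0>g_j(n-2)=\langle z_j\,z_{j+1}\,z_{n-2}\,z_n\rangle .$$
So there is a vector
$$w=z_y+\gamma z_n=\alpha z_j+\beta z_{j+1}\qquad\text{with }\gamma>0.\tag{8}$$
Genericity gives $\alpha\beta\ne0$. Define
$$\begin{aligned}
L&=(z_0,\dots,z_j,\ \operatorname{sgn}(\beta)w)&&\text{with twist }\epsilon\operatorname{sgn}\beta,\\
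R&=(\operatorname{sgn}(\alpha)w,\ z_{j+1},\dots,z_{n-2},z_y)&&\text{with twist }\operatorname{sgn}\alpha .
\end{aligned}$$
By (8), up to positive factors, the edges of $L$ are $X_0,\dots,X_j,X$ and the edges of $R$ are $X_j,\dots,X_{n-2},X$. The edges $X_j$ and $X$ are adjacent in both polygons. So $R$ is positive, and so is $L$ if $j>1$.

If $j=1$, then $L$ is a triangle with independent vertices. Applying $\langle z_1\,\cdot\,z_{n-2}\,z_{n-1}\rangle$ to (8) gives
$$\beta\,\langle X_1,X_{n-2}\rangle=-\epsilon\gamma\,\langle X_0,X_{n-2}\rangle .$$
So $L$ has twist $-1$ and is positive in this case too.

*Step 2: the winding numbers.* Let $k_L,k_R$ be the winding numbers of $L,R$, and put $d=k-k_L-k_R$. Multiplying the two twists and using Lemma 7(1), we find that
$$d\text{ is odd}\iff\alpha\beta>0.\tag{9}$$

Look at $P_s$ along either $X_j$ or $z_s\wedge z_n$, and let $s$ decrease to $y$. By genericity, none of the remaining vertices projects to zero in the limit. So the angle sum tends to $\theta_L+\delta+\theta_R$. Here $\theta_L$ and $\theta_R$ are the angle sums of $L$ and $R$ along the chosen edge, $X_j$ or $X$, and $\delta\in\{0,\pi\}$ is the angle subtended by the other one. By Lemma 7(1),
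$$k\pi\le\theta_L+\delta+\theta_R\le(k+1)\pi,\qquad (k_L+k_R)\pi<\theta_L+\theta_R<(k_L+k_R+2)\pi .$$
The strict lower bound holds because $R$ has at least four vertices. Therefore $d-\delta/\pi\in\{0,1\}$.

Along $X_j$ we have $\delta=\pi$, so $d\in\{1,2\}$. Suppose $\alpha\beta<0$. Then (8) gives $\delta=0$ along $X$, so $d\in\{0,1\}$. This forces $d=1$, contradicting (9). Hence $\alpha\beta>0$, and (9) gives $d=1$.

Now $w=(\alpha+\beta)z_x$, where $x=j+\beta/(\alpha+\beta)$ lies in segment $j$. So $L$ and $R$ are the polygons in the statement, up to a positive rescaling of one vertex. Their twists give $\operatorname{sgn}\alpha=(-1)^{k_R+1}$ and $\epsilon\operatorname{sgn}\beta=(-1)^{k_L+1}$. Dividing (8) by $\alpha+\beta$ therefore gives (7).

*Step 3: the vertex cannot slide past $y$.* Let $s<y$, and put $f(v)=\langle z_y\,z_n\,v\,z_j\rangle$. By (8), $f$ vanishes on $z_0,z_j,z_x,z_{j+1},z_y$. Also
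$$f(z_{j+2})=\tfrac{\beta}{\alpha}\langle X,X_{j+1}\rangle>0,\qquad\text{and}\qquad f(z_{j-1})=\langle X,X_{j-1}\rangle>0\ \text{ if }j>1 .$$
Apply Lemma 7(2) to $L$ and $R$. The sequence $f(z_1),\dots,f(z_{j-1})$ has $k_L$ sign changes, and $f(z_{j+2}),\dots,f(z_{n-2})$ has $k_R$. Both counts are stable. Since $f(z_y)=0$ and $s<y$, the value $f(z_s)$ has the sign of $f(z_{n-2})\neq0$.

The vectors $z_0,z_j,z_{j+1}$ are independent. So we can perturb $f$ to be positive on $z_j$ and $z_{j+1}$, to have equal signs on $z_0$ and $z_1$, and to vanish at no vertex of $P_s$. Then $f(z_0),\dots,f(z_{n-2}),f(z_s)$ has no zeros and only $k_L+k_R=k-1$ sign changes. By (F2), no point of $\mathrm{Gr}^{\ge}_{k,n}$ is orthogonal to it. ∎

## 6. Proof of the theorem

**Proposition 9.** *Let $P\in\mathcal P_{n,k}$.*

1. *For some $D\in\mathcal{CD}_{n,k}$, a point of the closure $\overline{S_D}$ annihilates $P$.*
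2. *For at most one $D\in\mathcal{CD}_{n,k}$, a point of $S_D$ annihilates $P$.*

*Proof.* We use induction on $n$. If $n\le4$, then $k=0$ and both claims are trivial.

Let $n\ge5$. The polygons satisfying claim 1 form a closed subset of $\mathcal P_{n,k}$, by compactness. The polygons violating claim 2 form an open subset, by Lemma 4. So we may assume that $P$ is generic and apply Lemma 8.

*Claim 1.* In case (A), apply the induction hypothesis to $P'$ and append a zero column.

In case (B), induction gives $C_L\in\overline{S_{D_L}}$ annihilating $L$ and $C_R\in\overline{S_{D_R}}$ annihilating $R$, with $|D_L|=k_L$ and $|D_R|=k_R$. Define $C$ by (3), using the numbers $x,y,a,b$ of Lemma 8. By (7), $C$ annihilates $P$.

The sum (3) is direct. Indeed, suppose $\phi_L(u)+\lambda r+\phi_R(u')=0$ with $u\in C_L$ and $u'\in C_R$. The coordinates $1,\dots,j-1$ show that $u$ is a relation among the independent vectors $z_0,z_j,z_x$, so $u=0$. Coordinate $0$ then gives $\lambda=0$, and hence $u'=0$.

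A direct sum depends continuously on its summands. So $C\in\overline{S_D}$, where $D$ is the diagram given by $(j,D_L,D_R)$.

*Claim 2.* Suppose $C\in S_D$ annihilates $P$. We show that $P$ determines $D$.

If $D$ is of kind (R1), the last column of $C$ is zero, so $C$ annihilates every $P_s$. By the last assertion of Lemma 8, we are in case (A). By induction, $P'$ determines $D$.

If $D$ is of kind (R2), write $C$ as in (3), with $j',x',y'$ in place of $j,x,y$. The row $r$ shows that $g_{j'}(y')=0$. So we are in case (B), and $y'\le y$.

For $n-2<s\le n-1$, let $T_s$ be the invertible linear map that fixes $e_0,\dots,e_{n-2}$ and sends $e_{y'}$ to $e_s$. By (3), $T_s(C)\in S_D$ for $s<n-1$. Hence the limit $T_{n-1}(C)$ lies in $\mathrm{Gr}^{\ge}_{k,n}$. It annihilates $P_{y'}$, so Lemma 8 gives $y'\ge y$.

Thus $y'=y$ and $j'=j$. Both $z_x$ and $z_{x'}$ lie in the span of $z_0$ and $z_y$, while $z_j$ does not, so $x'=x$. Therefore $C_L$ annihilates $L$ and $C_R$ annihilates $R$.

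Lemma 7(3) gives $|D_L|\le k_L$ and $|D_R|\le k_R$. Both are equalities, since $|D_L|+|D_R|=k-1=k_L+k_R$. By induction, $L$ determines $D_L$ and $R$ determines $D_R$. ∎

**Proof of Theorem 1.** By Propositions 5 and 6, $\tilde Z$ is injective on each cell $\Pi_D=S_D$, and each image is open.

Let $Y=CZ$ with $C\in\mathrm{Gr}^{>}_{k,n}$. By (5), the vectors $z_l=\psi(Z_l)$ form a positive polygon with twist $(-1)^{k+1}$. To find its winding number, consider the nonzero vector $u\in\mathbb R^n$ with entries $u_l=\langle z_0\,z_1\,z_2\,z_l\rangle$. It is orthogonal to $C$, lies in the column span of $Z$, and begins with three zeros. By (F2),
$$k\le\operatorname{var}(u)\le\overline{\operatorname{var}}(u)-3\le k .$$
So the polygon lies in $\mathcal P_{n,k}$, by Lemma 7(2).

By Proposition 9 and (4), $Y$ lies in $\tilde Z(\overline{\Pi_D})\subseteq\overline{\tilde Z(\Pi_D)}$ for at least one $D$, and in $\tilde Z(\Pi_D)$ for at most one $D$.

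By (F1), such points $Y$ are dense in $\mathcal A$. Hence the union of the images is dense in $\mathcal A$. If two images met, their intersection would be a nonempty open subset of $\mathcal A$ and would contain such a point $Y$, which is impossible. So the images are pairwise disjoint. ∎

**Remark.** The argument also recovers two other known results. Proposition 6 is the domino description of the BCFW cells, conjectured in [KWZ] and proved in [ELT]. Proposition 9(1) and the last proof show that $\mathcal A$ is the closure of the set of $Y$ whose polygon, for a suitable $\psi$, lies in $\mathcal P_{n,k}$. This is the sign-flip description conjectured in [ATT] and proved in [G1].
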